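\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

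\begin{document}

\title[Foliations with leaves of bounded volume]{Volume of algebraically integrable foliations with leaves of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{abstract}
We show that the volumes of log canonical algebraically integrable foliated triples of fixed rank with DCC coefficients satisfy the DCC when the volume of the general leaf is bounded from above, and form a discrete set when it is fixed. No good minimal models are assumed. In fixed dimension we extend both statements to generalized foliated quadruples, where discreteness needs one extra condition on the nef part. This strengthens the main theorem of Han, Jiao, Li and Liu and gives the generalized version that they expected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. We call a set of real numbers \emph{discrete} if it meets every bounded interval in a finite set.

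The volumes of lc pairs of fixed dimension with coefficients in a DCC set satisfy the DCC \cite{HMX14}. Birkar proved the same for generalized pairs \cite{Bir21}. This paper concerns the corresponding statements for foliations.

\smallskip
\noindent\textbf{Volume of Algebraically Integrable Foliations}. The guiding problem is the following.

\begin{ques}[{\cite[Section 3]{Cas21}, \cite[Question 4]{HL21}}]\label{q}
In a fixed dimension, do the volumes of canonical foliations of general type satisfy the DCC?
\end{ques}

Special cases are treated in \cite{Fan25,ST26}. In particular, Fan proved the DCC for lc triples that are birationally bounded by algebraically integrable families, a condition which bounds both the ambient variety and the leaves.

The closest work to ours is that of Han, Jiao, Li and Liu, who restrict only the leaves. For an lc algebraically integrable triple $(X,\Ff,B)$, the \emph{leaf volume} is the volume of $K_\Ff+B$ on the normalization of a general leaf. Fix the rank, a DCC set of coefficients, and the exact value of the leaf volume. By \cite[Theorem 1.5]{HJLL24}, the positive values of $\vol(K_\Ff+B)$ are then bounded away from zero, and they lie in a discrete set if the general log leaf has a good minimal model. We remove this last hypothesis, and we allow the leaf volume to vary.

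\begin{thm}\label{main1}
Fix a positive integer $d$, a DCC set $\Gamma\subset[0,1]$, and $v>0$. Consider the projective lc algebraically integrable foliated triples $(X,\Ff,B)$ of rank $d$, of any dimension, with coefficients in $\Gamma$.
\begin{enumerate}
\item For those with leaf volume at most $v$, the numbers $\vol(K_\Ff+B)$ satisfy the DCC.
\item For those with leaf volume equal to $v$, these numbers form a discrete set.
\end{enumerate}
\end{thm}

Part (1) is not a formal consequence of (2), since infinitely many leaf volumes can occur below $v$, even for finite $\Gamma$. For rational $B$, part (2) would also follow from \cite{HJLL24} and the recently announced existence of good minimal models \cite{OAI26}, which we do not use.

\smallskip
\noindent\textbf{Volume of Locally Stable Families}. A locally stable family with normal generic fiber over a normal base induces an lc foliated triple with $K_\Ff=K_{X/Z}$. So we obtain the following strengthening of \cite[Theorem 1.6]{HJLL24}. See \cite{CPT25} for lower bounds over curves.

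\begin{cor}
Fix $d,\Gamma,v$ as above. Consider the locally stable families $(X,B)\to Z$ of relative dimension $d$ over normal projective varieties, with normal generic fiber and coefficients in $\Gamma$. The numbers $\vol(K_{X/Z}+B)$ satisfy the DCC if the general log fiber has volume at most $v$, and form a discrete set if it has volume $v$.
\end{cor}

\noindent\textbf{Generalized Versions}. In \cite[Remark 4.3]{HJLL24} the authors expect their theorem to hold for NQC generalized foliated quadruples, and point to the lack of a moduli theory as the obstacle. Indeed, generalized lc models of fixed volume are not even bounded \cite{BH22,HJ25}. Our method needs no moduli space for the leaves.

\begin{thm}\label{main2}
Fix a positive integer $n$, a DCC set $\Gamma\subset[0,\infty)$, and $v>0$. Consider the projective lc algebraically integrable generalized foliated quadruples $(X,\Ff,B,\bM)$ of dimension $n$ such that the coefficients of $B$ lie in $\Gamma$ and $\bM=\sum\mu_j\bM_j$, with $\mu_j\in\Gamma$ and $\bM_j$ nef Cartier b-divisors.
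\begin{enumerate}
\item For those with leaf volume at most $v$, the numbers $\vol(K_\Ff+B+\bM_X)$ satisfy the DCC. In particular, the positive ones have a minimum.
\item Fix a finite set $\Gamma_1$. Restrict to those with leaf volume $v$ such that $\mu_j\in\Gamma_1$ whenever $\bM_j$ is numerically trivial on the general leaf. Then the volumes form a discrete set.
\end{enumerate}
\end{thm}

The condition on $\bM$ in (2) holds, for instance, if $p\bM$ is Cartier for a fixed $p$.

\begin{rem}
The restrictions in these theorems cannot be dropped.
\begin{enumerate}
\item In Theorem \ref{main1}(1) the set need not be discrete. Take $X=\PP^1$, $\Ff=T_X$, and three points with coefficient $1-\frac1m$.
\item For fixed rank, some bound on the leaves is needed. The universal pointed curve over $\ov M_{0,m}$ has relative log canonical class $\psi_{m+1}$, of volume $1$. For $m\ge5$, its quotient by $S_m$ is an lc triple of rank one with reduced boundary, leaf volume $m-2$, and volume $1/m!$.
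\item Let $X=C\times\PP^k$ be foliated by the copies of a genus two curve $C$, and let $\bM$ be $\mu$ times the hyperplane class. The volume is $2(k+1)\mu^k$. Taking $\mu=\frac12$ shows that Theorem \ref{main2} needs a fixed dimension. Taking $k=1$ and $\mu=1-\frac1m$ shows that part (2) needs $\Gamma_1$.
\end{enumerate}
We do not answer Question \ref{q} for leaves of unbounded volume.
\end{rem}

\noindent\textit{Idea of the Proofs}. We realize a given sequence of foliations as pullbacks of one semistable family $\Yy\to T$ along maps $\varphi_i\colon Z_i\to T$. These maps are neither canonical nor of bounded degree. For a fixed klt boundary $\alpha$ on $\Yy$, however, the volume is the pairing of $\varphi_{i*}[Z_i]$ with a fixed class $\kappa_\alpha\in H^*(T,\Qq)$, similar to the kappa classes of \cite{Ale23}. Finitely many $\kappa_\alpha$ span all the others. Hence, along a subsequence, all these volumes are independent of $i$ at once. A limit argument in the style of \cite[Section 5]{HMX13}, also used in \cite{Bir21,Fan25}, finishes the proof.

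To pull back the nef parts from $\Yy$ as well, we write them as differences of free b-divisors of bounded degree on the leaves (Proposition \ref{diff}). This rests on Birkar's descent theorem \cite{Bir21} and on an index bound for degenerations with klt total space (Proposition \ref{index}). These two propositions are not needed for Theorem \ref{main1}.

\section{Locally stable families}

We follow the conventions of \cite{KM98,BCHM10,BZ16,Kol23}. A quantity is \emph{bounded} if it is bounded in terms of the invariants fixed in the statement at hand.

\subsection{Preliminaries}

We write $a(E,\cdot)$ for log discrepancies, and $D\sim D'$ if $D-D'$ is principal. The b-divisor obtained by pulling back an $\Rr$-Cartier divisor $D$ is denoted by $\ov D$. It is \emph{free} if $D$ is Cartier and base point free. We use the negativity lemma in this form: an $\Rr$-Cartier b-divisor that is nef over $X$ and has trace at most $D$ on $X$ is at most $\ov D$.

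\begin{lem}[{\cite[Theorem A]{FKL16}}]\label{fkl}
Let $D$ be a big $\Rr$-divisor on a normal projective variety, and let $F\ge0$ satisfy $\vol(D-F)=\vol(D)$. Then $H^0(mD-mF)=H^0(mD)$ for all $m>0$. If $D$ is nef, then $F=0$.
\end{lem}

\begin{lem}[cf.\ \cite{Fil18}]\label{inv}
Let $(\Yy,\Sigma)$ be projective and log smooth over a smooth variety $T$, with connected fibers. Let $0\le\Delta\le\Sigma$, and let $\Mm$ be an $\Rr$-divisor that is nef on the fiber $\Yy_t$. Then $K_\Yy+\Delta+\Mm$ has the same volume on $\Yy_t$ as on the generic fiber.
\end{lem}

\begin{proof}
By continuity of the volume, we may assume that $\Delta$ and $\Mm$ are rational and that $\Mm$ is ample over a neighborhood of $t$. Replace $\Mm$ by a general $\Qq$-linearly equivalent boundary there, and apply \cite[Theorem 1.8]{HMX13}.
\end{proof}

\subsection{Bounded models}

A generalized pair $(V,B+M)$ has \emph{coefficients in $\Gamma$} if $B$ does and its nef part is $\sum\mu_j\bM_j$, with $\mu_j\in\Gamma$ and $\bM_j$ nef Cartier.

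\begin{thm}[{\cite[Theorems 1.1, 1.4, 1.2]{Bir21}, \cite[Theorem 1.3]{BZ16}}]\label{bir}
Fix $d$, a DCC set $\Gamma$, and $v>0$. Let $(V,B+M)$ be a projective generalized lc pair of dimension $d$ with coefficients in $\Gamma$, such that $L=K_V+B+M$ is big.
\begin{enumerate}
\item $\vol(L)$ lies in a DCC set depending only on $d$ and $\Gamma$.
\item If $L$ is ample and $\vol(L)=v$, then every positive log discrepancy is at least some $\epsilon(d,\Gamma,v)\in(0,1)$.
\item If $\vol(L)\le v$, then there are a projective log smooth couple $(Y,\Sigma)$ birational to $V$ and a very ample $A$ on $Y$ with the following properties. The divisor $\Sigma$ contains the transform of $\Supp B$ and all divisors exceptional over $V$. Each $\bM_j$ descends to $Y$. The numbers $A^d$, $\Sigma\cdot A^{d-1}$ and $M_Y\cdot A^{d-1}$ are bounded.
\item If $q$ times the nef part is Cartier, then $|\lfloor mL\rfloor|$ is birational for some $m=m(d,\Gamma,q)$ divisible by $q$.
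\end{enumerate}
\end{thm}

In (3) we replace $A$ by $K_Y+(d+2)A$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $A+N$ is then very ample for every nef Cartier $N$ on $Y$. In particular, $(Y,\Sigma)$ together with any one $\bM_j$ varies in a bounded family. The trace of $\ov L$ on $Y$ is at most $K_Y+\Sigma+M_Y$. So if $L$ is nef, then
\begin{equation}\label{R}
\bR:=\ov{K_Y+\Sigma+M_Y}-\ov L\ge0,\qquad a(E,V,B+M)=a(E,Y,\Sigma)+\mult_E\bR .
\end{equation}

\begin{lem}\label{S}
Under the hypotheses of (3) and (4), there is a bounded $m_0$ such that $m_0\ov L\sim\ov A+\bS$ with $\bS\ge\ov\Sigma$. The same holds for every positive multiple of $m_0$.
\end{lem}

\begin{proof}
Let $\bH$ be the free b-divisor defined by the linear system in (4). This system is birational and has bounded degree on $Y$. So it varies in a bounded family together with $(Y,\Sigma,A)$. By Noetherian induction, $c\bH-\ov{A+\Sigma}$ is linearly equivalent to an effective b-divisor for a bounded $c$. Take $m_0=cm$.
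\end{proof}

\subsection{The index of a degeneration}

In this subsection $X\to C$ is a contraction onto a smooth affine curve, $X$ is klt of dimension $d+1$, and $X_0\sim0$ is a fiber such that $(X,X_0)$ is lc. Further, $N$ is a Cartier divisor that is nef over $C$, and $L=K_X+N$ is ample over $C$.

\begin{prop}\label{index}
If $L$ has volume $v$ on the general fiber, then $IK_X$ is Cartier near $X_0$ for some $I=I(d,v)$.
\end{prop}

We will turn $N$ into a boundary. For this we need sections whose vanishing on the lc centers does not grow with the multiple of $N$.

\begin{lem}\label{lift}
Let $W$ be the normalization of an lc center of $(X,X_0)$, with $(L|_W)^{\dim W}\le c$. There are an integer $m_0=m_0(d,c)$ and an effective $G\sim_\Qq m_0L|_W$ with the following property. For every $m\ge0$ and every real valuation $w$ of $\mathbb C(W)$, some $\Theta\in|m_0L+mN|$ does not contain the center and satisfies $w(\Theta|_W)\le w(G)$.
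\end{lem}

\begin{proof}
\textbf{Step 1}. We construct a Fano type fibration over $W$.

Let $\eta$ be the generic point of the center. By tie breaking \cite[Proposition 8.7.1]{Kol07}, there is a $\Qq$-Cartier $\Xi\ge0$ such that $(X,\Xi)$ is lc near $\eta$ and has a unique lc place $E$ there, centered at $\eta$. We take $\Xi$ to be a small perturbation of $X_0$ on a fixed log resolution, so $E$ is also an lc place of $(X,X_0)$.

If $E$ is exceptional, let $X_E\to X$ extract only $E$, with $-E$ relatively ample \cite[Corollary 1.4.3]{BCHM10}. Over $\eta$, the pair $(X_E,E)$ is plt and $-(K_{X_E}+E)$ is ample. So in all cases $g\colon E^\nu\to W$ is a contraction that is of Fano type over a dense open set. Adjunction gives an lc pair with standard coefficients such that $K_{E^\nu}+\Delta_E=(K_X+X_0)|_{E^\nu}$.

By \cite[Proposition 6.3]{Bir19}, or \cite[Theorem 1.7]{Bir19} if $W$ is a point, there is $q=q(d)$ such that
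\[
q(K_{E^\nu}+\Delta_E)\sim qg^*(K_W+B_W+M_W),
\]
where $B_W$ is the discriminant and $q$ times the moduli b-divisor is nef and Cartier. The cited proposition has a hypothesis on vertical lc centers. To meet it, note that the moduli part depends only on the crepant class of the generic fiber. Take a log resolution, give it the horizontal part of the strict transform of $\Delta_E$ plus the horizontal exceptional divisors, and blow up the vertical strata. Then pass to a good minimal model over $W$ by \cite[Theorem 1.1]{HX13}. It has no vertical lc centers, and its generic fiber is still of Fano type because only lc places have been extracted. Finally, the coefficients of $B_W$ lie in a fixed DCC set by \cite[Theorem 1.1]{HMX14}.

\medskip
\noindent\textbf{Step 2}. We construct divisors on $W$.

Put $L_W=K_W+B_W+M_W+N|_W\sim_\Qq L|_W$. Theorem \ref{bir} and Lemma \ref{S} give $(Y,\Sigma)$, $A$, $\bS$, and a bounded $m_0\ge2$ divisible by $q$. For $H$ in the free system $|A+mN|$ on $Y$, we have $\bS+\ov H=\ov{G_H}$ for an effective divisor
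\[
G_H\sim m_0L_W+mN|_W.
\]
Fix $H_0\in|A|$ and put $G=G_{H_0}$. For general $H$ we have $w(G_H)=w(\bS)\le w(G)$. By \eqref{R}, every lc place of $(W,B_W+M_W)$ is centered in $\Sigma$. Hence $g^*G_H$ has positive order along every vertical lc place of $(E^\nu,\Delta_E)$. If $W$ is a point, take $G=G_H=0$.

\medskip
\noindent\textbf{Step 3}. We lift $G_H$ to $X$.

Let $\pi\colon X'\to X$ be a log resolution of $(X,X_0+\Xi)$ on which $E$ appears as a smooth divisor $E'$ dominating $E^\nu$. Write
\[
K_{X'}+E'+\Delta_t=\pi^*(K_X+(1-t)X_0+t\Xi).
\]
As $E$ is an lc place, we can choose a Weil divisor $D\sim m_0L+mN$ with $\mult_{E'}\pi^*D=0$. By Step 1, the pullback of $G_H$ to $E'$ is $G'=\pi^*D|_{E'}+\ddiv\xi$ for a rational function $\xi$.

For $0<t\ll1$ we have $\lceil G'-\Delta_t|_{E'}\rceil\ge0$. Indeed, the horizontal coefficients of $\Delta_t|_{E'}$ are less than one by the choice of $\Xi$. The vertical coefficients of $\Delta_0|_{E'}$ are at most one, and $G'$ is positive where they equal one. Thus $\xi$ is a section of $\lceil\pi^*D-\Delta_t\rceil|_{E'}$.

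The divisor $\pi^*D-\Delta_t-E'-K_{X'}$ is numerically the pullback of $(m_0-1)L+(m+1)N-t\Xi$, which is ample over $C$. By Kawamata--Viehweg vanishing, $\xi$ extends to a section $\tilde\xi$ of $\lceil\pi^*D-\Delta_t\rceil$. Since $\pi_*\Delta_t\ge0$, the divisor $\Theta=D+\ddiv\tilde\xi$ is effective, and $\Theta|_W=G_H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
\textbf{Step 1}. We choose bounded models for the components of $X_0$.

Let $V$ be the normalization of a component and $D_V$ the conductor, so that $L|_V=K_V+D_V+N|_V$. The volumes of the components add up to $v$ and lie in a DCC set, so they lie in a finite set. Theorem \ref{bir} therefore gives a uniform $\epsilon$ and a bounded model $(Y,\Sigma)$ of $V$. Put $D_Y=K_Y+\Sigma+N_Y$, and let $\bR$ be as in \eqref{R}. Since $L|_V$ is ample, a multiple of $\bR$ is the b-divisor of a base ideal $\mathfrak r$ on $Y$. Call a stratum, including $Y$ itself, \emph{good} if $\mathfrak r$ does not vanish on it.

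Blow up all strata in order of increasing dimension. This preserves boundedness and $\bR$. Now write $\Sigma=\Sigma^g+\Sigma^b$, where $\Sigma^g$ is the sum of the good components. A stratum of $\Sigma^g$ corresponds to a chain of old good strata and maps onto the smallest of them, so it is good. Moreover $\bR\ge\epsilon\ov{\Sigma^b}$. With $\Delta=\Sigma^g+(1-\epsilon)\Sigma^b$ we get
\begin{equation}\label{gap}
a(E,V,D_V)\ge a(E,Y,\Delta)\quad\text{for all }E.
\end{equation}

\noindent\textbf{Step 2}. We bound the singularities of $|m_0L+mN|$ independently of $m$.

Let $S$ be a stratum of $(Y,\Sigma^g)$. The map $Y\dashrightarrow V$ is defined at its generic point, and its image is $V$ or an lc center of $(V,D_V)$. By adjunction, its image in $X$ is an lc center of $(X,X_0)$, with normalization $W$, say. On a resolution of $S\dashrightarrow W$, the pullback of $D_Y|_S$ is the pullback of $L|_W$ plus an effective divisor $R_S$. Hence $(L|_W)^{\dim W}\le\vol((D_Y+A)|_S)$ is bounded. So Lemma \ref{lift} applies, with one $m_0$ for all $V$ and $S$.

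A divisor $\Theta\in|m_0L+mN|$ not containing the image of $V$ determines $\Theta_Y\in|m_0D_Y+mN_Y|$ by
\[
\ov{\Theta_Y}=\ov{\Theta|_V}+m_0\bR.
\]
These divisors form a linear system. Let $\mathfrak b_m$ be its base ideal. For a closed point $y\in S$, apply Lemma \ref{lift} to the restriction of $\operatorname{ord}_y$ to $\mathbb C(W)$. We find $\Theta$ with
\[
\mult_y(\Theta_Y|_S)\le\operatorname{ord}_y(G)+m_0\operatorname{ord}_y(R_S).
\]
The right side is the multiplicity at $y$ of an effective divisor $\Qq$-linearly equivalent to $m_0D_Y|_S$. So it is at most a bounded number $c'$ that does not depend on $m$.

Fix a positive integer $m\ge c'/\epsilon$. Let $y\in Y$, and let $S$ be the smallest stratum of $(Y,\Sigma^g)$ through $y$. Both $(S,\Sigma^b|_S)$ and $(S,(\mathfrak b_m|_S)^{1/(m\epsilon)})$ are lc at $y$. By convexity and inversion of adjunction \cite{Kaw07}, $(Y,\Delta+\mathfrak b_m^{1/m})$ is lc at $y$. By \eqref{gap}, for general $\Theta$ all the pairs $(V,D_V+\frac1m\Theta|_V)$ are lc.

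\medskip
\noindent\textbf{Step 3}. We conclude.

The pair $(X_0,\frac1m\Theta|_{X_0})$ is slc with coefficients in $\frac1m\mathbb Z$. Its log canonical class is $(1+\frac{m_0}m)L|_{X_0}$, which is ample of fixed volume. By \cite[Theorem 1.1]{HMX18} these pairs are bounded, so their Cartier indices divide a bounded multiple $I_1$ of $m$. The sheaf $\mathcal O_X(I_1(K_X+\frac1m\Theta))$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Its restriction to $X_0$ is thus $S_2$ and agrees with an invertible sheaf in codimension one. Hence it is invertible along $X_0$. This means that $I_1(1+\frac{m_0}{m})(K_X+N)$ is Cartier near $X_0$.
\end{proof}

\subsection{Semistable families}

\begin{defn}
In this paper, a \emph{semistable family} is a contraction $(\Yy,\Sigma)\to T$ onto a smooth projective variety such that:
\begin{enumerate}
\item \'etale locally, it is a product over $T$ of an affine space with some coordinate hyperplanes and of hypersurfaces $x_1\cdots x_l=t$, for nonzero functions $t$ on $T$;
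\item the components of $\Sigma$ are normal, and all strata have geometrically irreducible generic fibers.
\end{enumerate}
Let $T^\circ$ be the open set over which the family is log smooth. A morphism $\varphi\colon Z\to T$ is \emph{admissible} if $Z$ is a smooth projective variety and $\varphi(Z)$ meets $T^\circ$.
\end{defn}

Such a family is locally stable. It remains semistable after blowing up a stratum and after an admissible base change, and these two operations commute.

\section{Algebraically integrable foliations}

\subsection{Basic definitions}

We use the language of \cite{CHLX23}. A generalized foliated quadruple is lc if its discrepancies are at least $-1$ along non-invariant divisors and at least $0$ along invariant ones. If the foliation is induced by a contraction, the invariant divisors are exactly the vertical ones. It is convenient to work birationally.

\begin{defn}
An \emph{adjoint datum} of rank $d$ consists of:
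\begin{itemize}
\item a contraction $X\to Z$ of normal projective varieties, of relative dimension $d$;
\item a horizontal boundary $B$ such that $(X,\Supp B)$ has log smooth generic fiber;
\item a divisor $M=\sum\mu_jM_j$, with $\mu_j>0$ and $M_j$ nef Cartier on $X$.
\end{itemize}
Let $\Ff$ be the induced foliation. Let $\bB$ be the b-divisor with trace $B$ on $X$, coefficient $1$ along horizontal exceptional divisors, and coefficient $0$ along vertical divisors. We denote the datum by
\[
\bD=\mathbf K_\Ff+\bB+\ov M.
\]
Its volume is defined using the spaces $H^0(m\bD)=\{\xi\mid\ddiv\xi+m\bD\ge0\}\cup\{0\}$. Its \emph{leaf volume} is the volume of $K_X+B+M$ on the generic fiber.
\end{defn}

Passing to a higher model does not change $\bD$. On a higher model where the quadruple is lc, for example a foliated log resolution \cite[Lemma 6.2.4]{CHLX23}, the trace of $\bD$ computes $\vol(\bD)$. Every quadruple in Theorem \ref{main1} or \ref{main2} gives an adjoint datum with the same volume and leaf volume: take an ACSS modification \cite[Theorem 2.5.1]{CHLX23}, which is crepant, and then resolve. We may assume $0,1\in\Gamma$ throughout.

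A base change $Z'\to Z$ of degree $e$ ramifies only along invariant divisors. It therefore multiplies the volume by $e$ and preserves the leaf volume and the coefficients; see \cite[Proposition 3.15]{HJLL24}, applied on a model to which $M$ descends.

\subsection{Minimal model program}

\begin{lem}\label{mmp}
Let $\bD$ be an adjoint datum with rational coefficients, $\lfloor B\rfloor=0$, and positive leaf volume. Then there is a nef $\Qq$-Cartier b-divisor $\bP\le\bD$ with $H^0(m\bP)=H^0(m\bD)$ for all $m$, both globally and on the generic fiber. It is the largest $\Qq$-Cartier b-divisor that is at most $\bD$ and nef over $Z$.
\end{lem}

\begin{proof}
Take a foliated log resolution $f_1\colon X_1\to Z'$. It is equidimensional and toroidal over a log smooth couple $(Z',\Sigma_{Z'})$ dominating $Z$. Let $G=f_1^{-1}(\Sigma_{Z'})_{\rm red}$. Obtain $B_1$ from $\bB_{X_1}$ by slightly lowering the coefficients that equal one. Then
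\begin{equation}\label{cbf}
K_{\Ff}+B_1+M\sim K_{X_1}+B_1+G+M-f_1^*(K_{Z'}+\Sigma_{Z'}).
\end{equation}
The generalized pair with boundary $B_1+G-tf_1^*\Sigma_{Z'}$ is klt for $0<t\ll1$, and its log canonical divisor is big over $Z'$. By \cite[Lemma 4.4]{BZ16}, an MMP over $Z'$ ends with a $\Qq$-factorial klt model $X'$ on which the transform $L$ of \eqref{cbf} is semiample over $Z'$.

This MMP contracts the horizontal divisors exceptional over $X$, so $L=\bD_{X'}$. The quadruple stays lc and equidimensional over $Z'$ \cite[Section 9]{CHLX23}, so $\ov L\le\bD$. By the cone theorem \cite[Theorem 2.3.1]{CHLX23}, an $L$-negative extremal ray would be spanned by a curve in a fiber. Hence $L$ is nef. Put $\bP=\ov L$. Maximality follows from the negativity lemma.
\end{proof}

We call $\bP$ the \emph{positive part} of $\bD$. By maximality it does not depend on the choice of $Z'$.

\subsection{Nef divisors as differences of free divisors}

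\begin{prop}\label{diff}
Fix $n$ and $c$. Let $X\to Z$ be a contraction of smooth projective varieties with $\dim X=n$. Let $M_0,\dots,M_s$ be nef Cartier divisors, and put $N=3n\sum M_j$. Suppose that the volume $v'$ of $K_X+N$ on the generic fiber lies in $(0,c]$. Then there are bounded positive integers $p,I$ and free b-divisors $\bH,\bH_0,\dots,\bH_s$ such that
\[
p\ov{M_j}\sim\bH_j-\bH.
\]
On the generic fiber, $\bH$ and $\bH_j$ define subsystems of $|pI(K_X+N)|$ and $|pI(K_X+N)+pM_j|$.
\end{prop}

\begin{proof}
Apply Theorem \ref{bir}(3) to the geometric generic fiber, whose ground field is abstractly isomorphic to $\mathbb C$. Then $v'=\vol(K_Y+N_Y)$ with $(Y,N_Y)$ in a bounded family. By Lemma \ref{inv}, $v'$ lies in a finite set.

\medskip
\noindent\textbf{Step 1}. We pass to the relative ample model.

Run the MMP of Lemma \ref{mmp} with $B=0$ and nef part $N$. Extremal rays have length at most $2n$. So every step is trivial for each $M_j$, and these divisors remain nef and Cartier. For the same reason $L-\sum M_j$ is nef over $Z'$. Hence $N$ descends to a Cartier divisor on the ample model $X^c$ of $L$ over $Z'$.

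\medskip
\noindent\textbf{Step 2}. We show that $I\bP$ is integral for a bounded $I$.

Let $E$ be a divisor over $X$. If $E$ is vertical, choose $Z'$ so that $E$ dominates a component $P$ of $\Sigma_{Z'}$. If $E$ is horizontal, choose $\Sigma_{Z'}\ne0$ and let $P$ be any component. Restrict $X^c$ to a general complete intersection curve $C\subset Z'$, and shrink $C$ around a point $0\in C\cap P$. If $Z$ is a point, use $X^c\times\mathbb A^1$ instead. Call the result $X_C$.

Let $\sum m_VV$ be the fiber over $0$, and let $F$ be its reduction. By \eqref{cbf}, the pair $(X_C,F)$ is lc and $L|_{X_C}\sim K_{X_C}+F+N$. We have $\sum m_V\vol(L|_V)=v'$. By adjunction and Theorem \ref{bir}(1), the numbers $\vol(L|_V)$ are bounded away from zero. Thus all $m_V$ divide a bounded integer $e$.

Let $\tilde X$ be the normalized base change by an $e$-th root of a parameter at $0$. Its fiber $\tilde X_0$ is reduced, and $K_{\tilde X}+\tilde X_0$ is the pullback of $K_{X_C}+F$. So $(\tilde X,\tilde X_0)$ is lc, and $\tilde X$ is klt because its generic fiber is. Proposition \ref{index} bounds the index of $K_{\tilde X}$. Taking norms bounds the index of $L|_{X_C}$ near $F$. Since $C$ is general, $\mult_E\bP$ can be computed on a resolution of $X_C$. Hence it has bounded denominator.

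\medskip
\noindent\textbf{Step 3}. We conclude.

We may assume $I\ge2$. The pullback of $IL$ to a resolution is Cartier. As $X'$ is $\Qq$-factorial klt, it is reached from the resolution by an MMP over $X'$, so $IL$ is Cartier by the contraction theorem. Apply the relative effective base point free theorem \cite{Kol93,Fuj09} to the klt pair $(X',G-tf'^*\Sigma_{Z'})$, where $f'\colon X'\to Z'$. It gives a bounded $p$ such that $pIL$ and all $p(IL+M_j)$ are free over $Z'$. Add to all of them the pullback of one sufficiently ample divisor on $Z'$. This makes them free without changing their differences.
\end{proof}

\subsection{A common semistable family}

\begin{prop}\label{univ}
Let $\bD_i$ be a sequence of adjoint data of rank $d$, with coefficients in $\Gamma$, leaf volumes in $(0,v]$, and nef parts $\sum_{j=1}^s\mu_{i,j}M_{i,j}$ for a fixed $s\ge0$. If $s>0$, assume that $\dim X_i=n$ is fixed.

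After passing to a subsequence and making base changes of a fixed degree, there are a semistable family $(\Yy,\Sigma)\to T$, $\Qq$-Cartier divisors $\Mm_j$ on $\Yy$, and admissible morphisms $\varphi_i\colon Z_i\to T$ such that:
\begin{enumerate}
\item $X_i$ is birational over $Z_i$ to $Y_i=\Yy\times_TZ_i$;
\item the trace of $\bB_i$ on $Y_i$ is at most $\Sigma|_{Y_i}$;
\item $\ov{M_{i,j}}\sim_\Qq\ov{\Mm_j|_{Y_i}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_i=\mathbb C(Z_i)$, and let $(Y_i^\flat,\Sigma_i^\flat)$ be the model of the geometric generic fiber given by Theorem \ref{bir}(3). By Theorem \ref{bir}(4), a bounded multiple of $K_{X_i}+\lceil B_i\rceil+\sum\lceil\mu_{i,j}\rceil M_{i,j}$ is birational on the generic fiber. This system has bounded degree on $Y_i^\flat$. A $k_i$-basis of its sections gives a map $X_i\dashrightarrow\PP^r$, and we may assume that $r$ is fixed.

If $s=0$, put $\Pi=\PP^r$. If $s>0$, let $M_{i,0}$ be the pullback of a hyperplane to a resolution, and apply Proposition \ref{diff}. Its volume hypothesis can be checked on $Y_i^\flat$. Choose $n+1$ sections without common zeros of each of $\bH,\bH_1,\dots,\bH_s$. We obtain a map to $\Pi=\PP^r\times(\PP^n)^{s+1}$ such that each $p\ov{M_{i,j}}$ is the pullback of a fixed line bundle on $\Pi$.

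The image $V_i\subset\Pi_{k_i}$ of the generic fiber is birational to it. The maps from $Y_i^\flat$ to $V_i$ are given by linear systems of bounded degree, so they form a bounded family. Hence $V_i$ has bounded degree. For the same reason, some hypersurface section $V_i'\subsetneq V_i$ of bounded degree contains the singular locus and every divisor of $V_i$ along which $\bB_i$ is nonzero. Indeed, such a divisor comes from $\Sigma_i^\flat$ or is exceptional over $Y_i^\flat$. The set to be contained is defined over $k_i$, so $V'_i$ can be chosen over $k_i$.

Thus $(V_i,V_i')$ is a $k_i$-point of a fixed finite type scheme parametrizing geometrically integral subvarieties of $\Pi$ with a proper hypersurface section. Let $T_0$ be a minimal closed subset containing infinitely many of these points, and keep only those points. Then $T_0$ is irreducible, and each dense open subset contains all but finitely many of them.

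Apply semistable reduction \cite{AK00,ADK13,ALT18} to a compactification of the universal pair over $T_0$, and make a further base change to split the strata. We get an alteration $T$ and a semistable family $(\Yy,\Sigma)\to T$ with a morphism $\Yy\to\Pi$. Here $\Sigma$ contains the horizontal divisors that are exceptional or lie over the hypersurface section. Over a dense open subset of $T_0$, the alteration is finite and these properties hold on every fiber. The $k_i$-points therefore lift to $T$ after extensions of bounded degree. Resolving the resulting rational maps gives the $\varphi_i$. The $\Mm_j$ are pulled back from $\Pi$.
\end{proof}

\subsection{The volume as a characteristic number}

\begin{prop}\label{kappa}
Let $g\colon(\Yy,\Sigma)\to T$ be a semistable family of relative dimension $d$. Let $0\le\Delta\le\Sigma$ be a $\Qq$-divisor with $\lfloor\Delta\rfloor=0$, and let $\Mm$ be $\Qq$-Cartier. Assume that $D=K_{\Yy/T}+\Delta+\Mm$ is big over $T$, and fix $k\ge0$.

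Then there are $\kappa\in H^{2k}(T,\Qq)$ and a positive integer $I$ with the following property. Let $\varphi\colon Z\to T$ be admissible, with $\dim Z=k$ and $\Mm$ nef on $Y=\Yy\times_TZ$. Then
\[
\vol(D|_Y)=\int_Z\varphi^*\kappa,
\]
and $I$ times the positive part of the adjoint datum $(Y,\Delta|_Y,\Mm|_Y)$ is Cartier.
\end{prop}

\begin{proof}
\textbf{Step 1}. We run an MMP that does not depend on $\varphi$; compare \cite{MZ23}.

The pair $(\Yy,\Delta)$ is klt. Let $\Yy^q$ be a small $\Qq$-factorialization. On it write $D\sim_{\Qq,T}A+F$, with $A$ ample over $T$ and $F\ge0$. Choose a rational $\delta>0$ such that $(\Yy^q,\Delta+\delta F)$ is klt. Let $U\subset T$ be the open set over which $\Mm+\delta A$ is ample. It contains $\varphi(Z)$ for every $\varphi$ as in the statement. Over $U$, the divisor $(1+\delta)D$ is $\Qq$-linearly equivalent to a klt log canonical divisor. By \cite{BCHM10}, a $D$-MMP over $U$ ends with a model $g'\colon\Yy'\to U$ on which the transform $L$ of $D$ is semiample over $U$.

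Let $t\in\varphi(Z)$ be a closed point, and let $H_1,\dots,H_l$ be local coordinate hypersurfaces of $T$ at $t$. For small $\epsilon>0$, our MMP is also $(D+\epsilon A)$-negative. Near $t$ the divisor $\Mm+\epsilon A$ is relatively ample. Replace it by a general boundary $\Theta$, so that $(\Yy^q,\Delta+\Theta+\sum g^*H_j)$ is lc. Its transform on $\Yy'$ is then lc, and the MMP is an isomorphism at the generic points of the lc centers of this transform.

A component of $\Yy'_t$ is a component of the intersection of $l$ reduced Cartier divisors in the boundary. So it is an lc center of codimension $l$, and the pair is snc at its generic point \cite[Theorem 18.22]{K92}, \cite[Proposition 34]{dFKX17}. At these points, therefore, $g'$ is smooth and $\Yy'\cong\Yy^q$. Since $\Yy'$ is Cohen--Macaulay, we can shrink $U$, keeping all the sets $\varphi(Z)$, so that $g'$ is flat.

\medskip
\noindent\textbf{Step 2}. We identify the positive part.

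Let $Y'$ be the normalization of $\Yy'\times_UZ$, and let $L'$ be the pullback of $L$. By Step 1, $Y'$ is irreducible and birational to $Y$. Let $\bD$ be the adjoint datum in the statement and $\bP$ its positive part.

On the graph of the MMP, $D-L$ is effective and vanishes where the MMP is an isomorphism. Pulling back gives $\ov{L'}\le\ov{D|_Y}\le\bD$. So $\ov{L'}\le\bP$ by Lemma \ref{mmp}. On the generic fiber both b-divisors are nef and big, and they have the same volume by Lemma \ref{inv}. They agree there by Lemma \ref{fkl}.

The generic point of a vertical divisor of $Y'$ is a generic point of a fiber. By Step 1, $L'$ and $\bD$ agree along such a divisor. Hence the trace of $\bP$ on $Y'$ is $L'$, and the negativity lemma gives $\bP=\ov{L'}$. We take $I$ to be the index of $L$.

\medskip
\noindent\textbf{Step 3}. We define $\kappa$.

Extend the codimension $k$ cycle class $g'_*(L^{d+k})$ from $U$ to $T$, and let $\kappa$ be its cohomology class. As $g'$ is flat and $\varphi(Z)\subset U$, we have $\int_Z\varphi^*\kappa=(L')^{d+k}$. Since $\ov{L'}=\bP$ is nef, this equals $\vol(D|_Y)$.
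\end{proof}

\section{Proof of the main theorems}

We begin with the case in which the nef part has a bounded number of summands.

\begin{thm}\label{core}
Let $\bD_i$ be as in Proposition \ref{univ}. Assume that the $\mu_{i,j}$ are bounded, and that the volumes $\vol(\bD_i)$ are positive and bounded. After passing to a subsequence, the following hold.
\begin{enumerate}
\item The volumes converge to a number $w$, and $\vol(\bD_i)\le w$ for all $i$.
\item Suppose that all leaf volumes equal $v$, and that $\mu_{i,j}$ lies in a fixed finite set whenever $M_{i,j}$ is numerically trivial on the generic fiber. Then $\vol(\bD_i)=w$ for all $i$.
\item There is $c>0$ such that $\vol(\bD_i+\sum\nu_l\mathbf N_l)\ge c\sum\nu_l$ for all $i$, all $\nu_l\ge0$, and all nef Cartier b-divisors $\mathbf N_l\not\equiv0$ over $X_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{univ}. The base change multiplies all volumes by the same number. We may replace $M_{i,j}$ by $\Mm_j|_{Y_i}$, and we omit restrictions to $Y_i$ from the notation. If $s=0$, then $K_{\Yy/T}+\Sigma$ is big on $Y_i$, so $\dim Y_i\le\dim\Yy$. Thus in all cases we may assume that $n=\dim Y_i$ is constant. We may also assume that $\mu_i=(\mu_{i,j})_j$ is nondecreasing with limit $\mu$. Write $\Mm(\mu)=\sum\mu_j\Mm_j$.

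\medskip
\noindent\textbf{Step 1}. We describe the sections of $\bD_i$.

Let $\Lambda$ be the countable set of lc places of $(\Yy,\Sigma)$. Those with center a given stratum $S$ are the monomial valuations with primitive weight vectors in $\mathbb Z_{>0}^{\operatorname{codim}S}$. We identify $\Lambda$ with the set of lc places of each $(Y_i,\Sigma)$. Put $\beta_i(E)=\mult_E\bB_i$.

For a rational function $\xi$, let $\Theta=K_{Y_i/Z_i}+\Sigma+\Mm(\mu_i)+\frac1m\ddiv\xi$. Then $\xi\in H^0(m\bD_i)$ if and only if
\begin{equation}\label{sec}
\Theta\ge0\quad\text{and}\quad\mult_E\Theta\ge1-\beta_i(E)\ \text{ for all }E\in\Lambda.
\end{equation}
Indeed, $K_\Ff=K_{Y_i/Z_i}$, and the lc triple $(Y_i,\Ff,\Sigma)$ has nonnegative discrepancy along every divisor outside $\Lambda$. The same description holds on the generic fiber.

\medskip
\noindent\textbf{Step 2}. We construct a limit boundary.

By a diagonal argument, we may assume that each sequence $\beta_i(E)$ is eventually nondecreasing. Its limit $\beta(E)$ lies in the closure of $\Gamma$, which is a DCC set. Write $E_0\preceq E$ if the two divisors have the same center, each weight of $E_0$ is at most the corresponding weight of $E$, and $\beta(E_0)\le\beta(E)$. In that case $\mult_{E_0}\Theta\le\mult_E\Theta$ for every effective $\Theta$. By Dickson's lemma for finite products of well-ordered sets, there is a finite set $\Lambda_0\subset\Lambda$ such that every $E\in\Lambda$ dominates a member of $\Lambda_0$.

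Blow up strata to obtain a semistable family $(\hat\Yy,\hat\Sigma)$ on which all members of $\Lambda_0$ appear. Put $\Delta=\sum_{E\subset\hat\Sigma}\beta(E)E$. We may assume that $\beta_i\le\beta$ on the components of $\hat\Sigma$.

For $\alpha=(\Delta',\mu')$, let $u_i(\alpha)$ be the volume of $K_{\hat\Yy/T}+\Delta'+\Mm(\mu')$ on $\hat\Yy\times_TZ_i$. Let $\ell(\alpha)$ be its volume on the generic fiber, which is independent of $i$ by Lemma \ref{inv}. Let $\mathcal A$ be the set of rational $\alpha\ge0$ with $\ell(\alpha)>0$ such that each coefficient is zero or strictly less than the corresponding coefficient of $(\Delta,\mu)$. We claim that
\begin{equation}\label{sand}
u_i(\alpha)\le\vol(\bD_i)\le u_i(\Delta,\mu),
\end{equation}
where the first inequality holds for $\alpha\in\mathcal A$ and $i\ge i(\alpha)$. We also claim the same inequalities on generic fibers.

The second inequality follows from \eqref{sec} and the nefness of $\Mm(\mu-\mu_i)$ on $Y_i$. For the first, $\mu'\le\mu_i$ for large $i$. So it suffices to show that, for large $i$, every effective $\Theta$ whose pullback is at least $\hat\Sigma-\Delta'$ satisfies \eqref{sec}. We have $\mult_E\Theta\ge a(E,\hat\Yy,\Delta')$, which is at least $1$ for all but finitely many $E\in\Lambda$. For each remaining $E$, choose $E_0\preceq E$ in $\Lambda_0$. Then $\mult_{E_0}\Delta'$ is zero or less than $\beta(E)$. Hence for large $i$,
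\[
\mult_E\Theta\ge\mult_{E_0}\Theta\ge1-\mult_{E_0}\Delta'\ge1-\beta_i(E).
\]
This proves the claim. In particular $\ell(\Delta,\mu)>0$, so $(\Delta,\mu)$ lies in the closure of $\mathcal A$.

\medskip
\noindent\textbf{Step 3}. We prove (1).

By Proposition \ref{kappa}, for each $\alpha\in\mathcal A$ there is $\kappa_\alpha\in H^{2(n-d)}(T,\Qq)$ with
\[
u_i(\alpha)=\langle\kappa_\alpha,\varphi_{i*}[Z_i]\rangle\quad\text{for all }i.
\]
Choose $\alpha_1,\dots,\alpha_r\in\mathcal A$ whose classes span all the $\kappa_\alpha$. Each sequence $(u_i(\alpha_h))_i$ has bounded denominators, because the classes $\varphi_{i*}[Z_i]$ are integral. It is also nonnegative, and bounded by \eqref{sand}. So we may assume that these $r$ sequences are constant. Then $u_i(\alpha)$ is independent of $i$ for every $\alpha\in\mathcal A$. By continuity of the volume,
\[
w:=u_i(\Delta,\mu)=\sup_{\alpha\in\mathcal A}u_i(\alpha)
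\]
is independent of $i$ as well. Now (1) follows from \eqref{sand}.

\medskip
\noindent\textbf{Step 4}. We prove (2).

On generic fibers we have $\ell(\alpha)\le v\le\ell(\Delta,\mu_i)\le\ell(\Delta,\mu)$ for all $\alpha\in\mathcal A$. So the last three numbers are equal. Adding a numerically nontrivial nef divisor to a big divisor strictly increases the volume. Hence $\mu_{i,j}=\mu_j$ unless $M_{i,j}$ is numerically trivial on the generic fiber. In that case the equality holds for large $i$ by hypothesis. So we may assume $\mu_i=\mu$.

Fix $i$ and put $D=K_{\hat\Yy/T}+\Delta+\Mm(\mu)$. Only finitely many $E\in\Lambda$ have $\beta_i(E)<1$. On a model of the generic fiber that extracts them, the sections of $m\bD_i$ are those of $m(D-F)$ for one effective divisor $F$. Both $D$ and $D-F$ have volume $v$. By Lemma \ref{fkl}, every section of $mD$ on the generic fiber satisfies the conditions along $\Lambda$ in \eqref{sec}. These conditions are horizontal, so they also hold for every section of $mD$ on $\hat\Yy\times_TZ_i$. Thus $\vol(\bD_i)=u_i(\Delta,\mu)=w$.

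\medskip
\noindent\textbf{Step 5}. We prove (3).

Since $w>0$, we can fix $\alpha\in\mathcal A$ with $u_i(\alpha)>0$. Let $\bP_i$ be the corresponding positive parts. They are nef and big, and $I\bP_i$ is Cartier for a fixed $I$ by Proposition \ref{kappa}. By Step 2, $\bD_i-\bP_i$ is pseudo-effective on every high model when $i$ is large. Each $\bP_i^{n-1}\cdot\mathbf N_l$ is positive, hence at least $I^{1-n}$. Therefore
\[
\vol\Bigl(\bD_i+\sum\nu_l\mathbf N_l\Bigr)\ge\Bigl(\bP_i+\sum\nu_l\mathbf N_l\Bigr)^n\ge I^{1-n}\sum\nu_l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Pass to adjoint data and use Theorem \ref{core} with $s=0$. Positive volume implies positive leaf volume, so the theorem applies to every bounded sequence of positive volumes. Part (1) excludes strictly decreasing sequences. When the leaf volume is fixed, part (2) excludes bounded sequences of distinct volumes.
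\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a sequence of adjoint data $\bD_i$ arising from the theorem, with positive bounded volumes. We may assume that the rank is constant, and we discard the numerically trivial $M_{i,j}$. Let $\gamma$ be the least positive element of $\Gamma$. It suffices to bound $\sum_j\mu_{i,j}$ along a subsequence. This also bounds the number of summands, and we then conclude from Theorem \ref{core}(1) and (2) as in the previous proof.

Let $J_i$ be the set of $j$ for which $M_{i,j}$ is numerically trivial on the generic fiber. The sum of the $\mu_{i,j}$ over $j\notin J_i$ is bounded by Theorem \ref{bir}(3). Put
\[
\bD_i^0=\bD_i-\sum_{j\in J_i}\mu_{i,j}\ov{M_{i,j}},\qquad
\bD_i'=\bD_i^0+\frac\gamma2\sum_{j\in J_i}\ov{M_{i,j}}.
\]
Both have the same leaf volume as $\bD_i$. Lowering the coefficients of $\bD_i^0$ slightly and applying Lemma \ref{mmp}, we see that $\bD_i^0$ is pseudo-effective on a foliated log resolution. For small $t>0$, the b-divisor $\bD_i'-t\bD_i-(1-t)\bD_i^0$ is nef. Hence $0<\vol(\bD_i')\le\vol(\bD_i)$.

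Regard $\sum_{j\in J_i}M_{i,j}$ as a single nef Cartier divisor with coefficient $\gamma/2$. Then Theorem \ref{core} applies to a subsequence of the $\bD_i'$. Its part (3) gives
\[
\vol(\bD_i)\ge c\sum_{j\in J_i}\Bigl(\mu_{i,j}-\frac\gamma2\Bigr)\ge\frac c2\sum_{j\in J_i}\mu_{i,j},
\]
which bounds the remaining sum.
\end{proof}

\end{document}
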